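\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[The thin film equation with strong backwards diffusion]{Finite speed of propagation for the thin film equation with strong backwards diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of
$$u_t+\{u^n(u_{xxx}+u^{m-n}u_x-Au^{M-n}u_x)\}_x=0,$$
where $0<n<3$, $M>m$, $A\ge0$, and $m<n+2$ if $A=0$. Novick-Cohen and Shishkov obtained weak solutions for $m>n-2$, strong solutions for $m>n-3/2$, and finite speed of propagation for $m>n/2$. They conjectured that the last restriction is sharp or nearly so. We show that it is not. Strong solutions exist for all $m>n-2$, and we prove finite speed of propagation for $m>n-2$ if $2\le n<3$, for $m>0$ if $1\le n<2$, and for $m>n(1-n)/(3-n)$ if $0<n<1$. Each of these thresholds lies below $n/3$, and the support advances by at most $Ct^{2/(8-n)}$. The proofs use a local estimate for the full energy and a Bernis inequality adapted to the singular potential.
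\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{tfe}
u_t+\{u^nu_{xxx}\}_x=0
\end{equation}
governs the height $u\ge0$ of a viscous film driven by surface tension, with $n$ determined by the slip law at the substrate. Other forces contribute a second order term,
\begin{equation}\label{eq}
u_t+\{u^n(u_{xxx}+g(u)u_x)\}_x=0,
\end{equation}
which acts as backwards diffusion where $g>0$; see \cite{ODB}. We have two examples in mind.

\smallskip\noindent$(i)$ The power law
\begin{equation}\label{power}
g(u)=u^{m-n}-Au^{M-n},\qquad A\ge0,\quad M>m,\quad m<n+2\ \text{ if }A=0.
\end{equation}
This is the unstable case, $\nu=1$, of the model of Novick-Cohen and Shishkov \cite{NCS}. The smaller $m$ is, the stronger the attractive forces in very thin films.

\smallskip\noindent$(ii)$ The law $g(u)=\pm G+B_1u^{-1}(1+B_2u)^{-2}$, with positive constants $G,B_1,B_2$, which accounts for gravity and thermocapillarity. Near $u=0$ it behaves like \eqref{power} with $m=n-1$.

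\smallskip
As in \cite{NCS}, we work on $\Omega=(-a,a)$, with $u_x=u_{xxx}=0$ at $x=\pm a$ whenever $u>0$ there, and with nonnegative initial data $u_0\in H^1(\Omega)$.

For \eqref{tfe}, nonnegative weak solutions go back to Bernis and Friedman \cite{BF}. Strong solutions, which are $C^1$ for almost every time and so have zero contact angle, were obtained in \cite{BBD,BP96}. Bernis proved the finite speed of propagation property (FSP) by entropy estimates for $0<n<2$ \cite{B1}, and by energy estimates for $2\le n<3$ \cite{B2}; see also \cite{HS,GS}. For forward diffusion, $g(u)=-u^{m-n}$, FSP was proved for $m>0$ and $n<2$ by Dal Passo, Giacomelli and Shishkov \cite{DGS}. Utley \cite{U} recently obtained optimal propagation rates for $2\le n<3$ and, in our notation, $0<m<1$.

For backwards diffusion, Bertozzi and Pugh \cite{BP98} treated the range $n\le m<n+2$. Novick-Cohen and Shishkov \cite{NCS} constructed weak solutions for $m>n-2$, showed that they are strong if $m>n-3/2$, and proved FSP for $m>n/2$. Chugunova, Pugh and Taranets \cite{CPT} included the endpoint $m=n/2$ for $1/2<n<3$ and data of finite entropy. We know of no result on FSP for \eqref{eq}, \eqref{power} with $m<n/2$. It is conjectured in \cite[\S1]{NCS} that the restriction $m>n/2$ is sharp or close to sharp, and that FSP fails for some $m$ near $n/3$.

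\smallskip
We prove two results for $0<n<3$. First, strong solutions exist for every $m>n-2$ (Theorem \ref{T1}). Second, let
$$
m_*(n)=\begin{cases}n(1-n)/(3-n),&0<n\le1,\\ 0,&1\le n\le2,\\ n-2,&2\le n<3.\end{cases}
$$
If $m>m_*(n)$, then every strong solution which satisfies the local energy inequality \eqref{LE} has FSP (Theorems \ref{T2} and \ref{T3}). More precisely,
\begin{equation}\label{FSP}
u(x,t)=0\qquad\text{whenever}\quad t>0\ \text{ and }\ \dist(x,\supp u_0)\ge Ct^{2/(8-n)}.
\end{equation}
This applies to the solutions of Theorem \ref{T1}. When also $m>n-3/2$, it applies to the solutions constructed in \cite{NCS} (Proposition \ref{P}).

Since $m_*(n)<n/3$ for every $n\in(0,3)$, the restriction $m>n/2$ is not sharp, and FSP holds for $m$ in a neighbourhood of $n/3$. For $2\le n<3$ we obtain the whole existence range of \cite{NCS}, beyond which the energy is unbounded below. Example $(ii)$ is covered for all $1<n<3$. The exponent in \eqref{FSP} is the one given by the scaling of \eqref{tfe} which preserves $\int u_x^2$. We do not claim that $m_*$ is optimal: for $n<2$, FSP remains undecided when $n-2<m\le m_*(n)$.

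\smallskip
The threshold $n/2$ arises because a flat film of small height $h$ is unstable, with growth rate of order $h^{2m-n}$. Local estimates for an entropy or for $\int u_x^2$ contain this rate as a source term, and it is unbounded when $m<n/2$. We localize instead the full energy $\int(\frac12u_x^2+W(u))$, where $W''=-g$, for which no source term occurs. This energy is used globally in \cite{BP98,NCS}, and Utley \cite{U} suggests localizing such a functional in the stable case.

The difficulty is that the dissipation $\int u^n(u_{xxx}+g(u)u_x)^2$ vanishes on stationary droplets of arbitrarily small size, so the inequalities of Bernis \cite{B3} fail for it. We show in Lemma \ref{LB} that it does control the \emph{positive part} of $\frac12u_x^2-Bu^{2-\kappa}$, for suitable $B$ and $\kappa$. This quantity is analogous to the one in Modica's gradient bound \cite{Mo}. The lemma yields the zero contact angle and bounds the energy flux without any local entropy estimate. The final iteration is of the Stampacchia type used in \cite{HS,GS,NCS}. For $n\le1$ we iterate mass and energy together, as De Nitti and Fischer \cite{DF} do for \eqref{tfe}.

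\smallskip
Weak solutions are discussed in \S2 and strong energy solutions in \S3. FSP is proved in \S4 for $1<n<3$ and in \S5 for $0<n\le1$. The functional inequalities are proved in Appendix A, which is independent of the other sections.

\section{Weak solutions}

\noindent{\bf Notation.} Functions on $\overline\Omega$ are extended evenly across $x=\pm a$ and regarded as functions on $\T=\mathbb R/4a\mathbb Z$. This encodes the boundary conditions. Spatial integrals are over $\T$ unless indicated otherwise. We write
$$P=\{u>0,\ t>0\},\qquad q=u_{xxx}+g(u)u_x,\qquad J=u^nq.$$
Integrands containing $q$, $u_{xx}$ or $W'(u)$ are understood to vanish where $u=0$.

\smallskip
We assume throughout that $0<n<3$, $m>n-2$, $0\le u_0\in H^1(\Omega)$, $u_0\not\equiv0$, and that $g\in C^\infty(0,\infty)$ satisfies
\begin{equation}\label{G}
-K\le g(s)\le Ks^{m-n}\quad(0<s\le1),\qquad g(s)\le Ks^{\ell}\quad(s\ge1)
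\end{equation}
for some $K>0$ and $0\le\ell<2$. Both examples in \S1 satisfy \eqref{G}. The following is the notion of solution used in \cite{NCS}.

\begin{Def}
A nonnegative function $u\in C^{1/2,1/8}_{x,t}(\T\times[0,\infty))\cap L^\infty(0,\infty;H^1(\T))$, even about $x=\pm a$, is a \emph{weak solution} of \eqref{eq} if $u(\cdot,0)=u_0$, $u\in C^{4,1}(P)$, $J\in L^2(P)$, and $\iint(u\phi_t+J\phi_x)=0$ for every Lipschitz function $\phi$ with compact support in $\T\times(0,\infty)$.
\end{Def}

In particular, for $\psi\in C^1(\T)$ and $t>0$,
\begin{equation}\label{mass}
\int\psi\,u(\cdot,t)=\int\psi\,u_0+\int_0^t\!\!\int J\psi_x .
\end{equation}
A \emph{potential} is a function $W\in C[0,\infty)$ with $W''=-g$ and $W(0)=0$. Potentials exist because $m-n>-2$, and any two differ by a multiple of $s$. Put $e(u)=\frac12u_x^2+W(u)$. The \emph{local energy inequality} states that
\begin{multline}\label{LE}
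\int\varphi\,e(u(\cdot,t))+\int_0^t\!\!\int\varphi Jq\le\int\varphi\,e(u_0)\\
+\int_0^t\!\!\int J\bigl[\varphi_x(W'(u)-2u_{xx})-\varphi_{xx}u_x\bigr]
\end{multline}
for all $t>0$ and $0\le\varphi\in C^2(\T)$. By \eqref{mass}, its validity does not depend on the choice of $W$. For positive classical solutions it holds with equality, since
$$\frac{d}{dt}\int\varphi\,e(u)=\int J\bigl[\varphi(W'(u)-u_{xx})-\varphi_xu_x\bigr]_x,\qquad (W'(u)-u_{xx})_x=-q.$$
We shall also use the global bound
\begin{equation}\label{GE}
\sup_{t\ge0}\|u(\cdot,t)\|_{H^1(\T)}^2+\int_0^\infty\!\!\int Jq\le C_0 .
\end{equation}
All of these notions apply when the mobility $u^n$ is replaced by a function $f(u)$, with $J=f(u)q$.

\begin{Lemma}\label{LC}
Let $0<f_j(s)\le s^n$, and let $f_j\to s^n$ and $g_j\to\bar g$ in $C^\infty_{\rm loc}(0,\infty)$. Let $u_j$ be weak solutions with coefficients $f_j,g_j$ which satisfy \eqref{GE} with a common constant $C_0$, and whose initial data converge in $H^1(\T)$.

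\smallskip\noindent$i)$ A subsequence converges, locally uniformly on $\T\times[0,\infty)$ and in $C^{4,1}_{\rm loc}(P)$, to a weak solution $u$ with coefficients $s^n,\bar g$ which satisfies \eqref{GE}.

\smallskip\noindent$ii)$ Suppose also that $u_j$ satisfies \eqref{LE} with a potential $W_j$, that $W_j\to\bar W$ locally uniformly on $[0,\infty)$, and that $\sup_js^nW_j'(s)^2\to0$ as $s\to0$. Suppose that for some $\gamma<n$ and every $T>0$,
\begin{equation}\label{tight}
\sup_j\int_0^T\!\!\int u_j^\gamma u_{jxx}^2<\infty .
\end{equation}
Then $u$ satisfies \eqref{LE} with the potential $\bar W$.
\end{Lemma}

\begin{proof}
Part $i)$ is the compactness argument of \cite{BF}. By \eqref{GE}, $u_j$ is bounded in $C^{1/2}$ in space and $J_j$ is bounded in $L^2$. Hence $u_j$ is bounded in $C^{1/2,1/8}_{x,t}$ \cite[Lemma 2.1]{BF}, and a subsequence converges locally uniformly. Near a point of $P$, the function $w$ with $w_x=u_j$, $w_t=-J_j$ solves the uniformly parabolic equation $w_t+f_j(u_j)(w_{xxxx}+g_j(u_j)w_{xx})=0$, whose coefficients are uniformly H\"older continuous. Interior Schauder estimates \cite{E} and bootstrapping give convergence in $C^{4,1}_{\rm loc}(P)$. For large $j$ the integral of $|J_j|$ over $\{u\le\eta,\ t<T\}$ is at most $CT^{1/2}\eta^{n/2}$, so the weak formulation passes to the limit. The bound \eqref{GE} follows by lower semicontinuity.

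For part $ii)$, the left side of \eqref{LE} is lower semicontinuous and the initial energies converge. Let $R_j$ be the last integrand in \eqref{LE}. It converges uniformly on each set $\{u\ge\eta,\ t_1\le t\le T\}$ with $\eta,t_1>0$. For any measurable $S\subset\T\times(0,T)$, \eqref{GE} gives
$$\iint_S|R_j|\le C\Bigl(\iint_Su_j^n\bigl(W_j'(u_j)^2+u_{jxx}^2+u_{jx}^2\bigr)\Bigr)^{1/2}.$$
If $S\subset\{u\le\eta\}$, then $u_j\le2\eta$ on $S$ for large $j$. By our hypotheses, the upper limit of the right side as $j\to\infty$ then tends to zero with $\eta$.

It remains to consider $S=\{u>\eta,\ t<t_1\}$ with $\eta$ fixed. Choose a smooth $\xi(x)$ which equals $1$ on $\{u(\cdot,0)\ge\eta/2\}$ and is supported in $\{u(\cdot,0)>\eta/3\}$. For small $t_1$ and large $j$, we have $\xi=1$ on $S$ and $u_j\ge\eta/4$ on $\supp\xi\times[0,t_1]$. On the latter set $u_{jxxx}$ is bounded in $L^2$, by \eqref{GE}. Therefore
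$$\int_0^{t_1}\!\!\int\xi^2u_{jxx}^2=\int_0^{t_1}\!\!\int\bigl((\xi\xi_x)_xu_{jx}^2-\xi^2u_{jx}u_{jxxx}\bigr)\le C_\eta t_1^{1/2},$$
and $\iint_S|R_j|\le C_\eta t_1^{1/4}$. Letting $j\to\infty$, then $t_1\to0$, then $\eta\to0$, we conclude that the integrals of $R_j$ converge to the corresponding integral for $u$.
\end{proof}

We first solve the problem with the singularity of $g$ removed. Fix a potential $W$, and for $0<\delta<1$ set
$$g_\delta(s)=g(s+\delta),\qquad W_\delta(s)=W(s+\delta)-W(\delta),\qquad u_{0\delta}=\delta+\rho_\delta*u_0,$$
where $\rho_\delta$ is an even nonnegative mollifier.

\begin{Lemma}\label{LA}
Equation \eqref{eq} with coefficient $g_\delta$ and data $u_{0\delta}$ has a weak solution $u_\delta$ which belongs to $L^2(0,T;H^2(\T))$ for every $T$. It satisfies \eqref{LE}, and \eqref{GE} with $C_0$ independent of $\delta$.
\end{Lemma}

\begin{proof}
Following \cite{BF}, replace $u^n$ by $f_\eps(u)$, where $1/f_\eps(s)=s^{-n}+\eps s^{-4}$ and $0<\eps<1$. This problem has a unique positive classical solution $u$ on a maximal time interval \cite{E}, and uniqueness preserves the symmetry. Mass is conserved and $\frac d{dt}\int e(u)=-\int Jq$.

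By \eqref{G}, $W_\delta(s)\ge-C(1+s^{\ell+2})$. The Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|u\|_\infty\le C\|u_x\|_2^{2/3}\|u\|_1^{1/3}+C\|u\|_1
\end{equation}
gives $\int u^{\ell+2}\le C(1+\|u_x\|_2^{2(\ell+1)/3})$. Since $2(\ell+1)/3<2$, we obtain \eqref{GE} on the interval of existence, uniformly in $\eps$ and $\delta$.

Let $G_\eps''=1/f_\eps$ and $G_\eps(1)=G_\eps'(1)=0$. As $g_\delta$ is bounded on bounded sets,
$$\frac d{dt}\int G_\eps(u)+\int u_{xx}^2=\int g_\delta(u)u_x^2\le C_\delta .$$
Since $u_{0\delta}\ge\delta$, it follows that
\begin{equation}\label{ent}
\int G_\eps(u(\cdot,t))+\int_0^t\!\!\int u_{xx}^2\le C_\delta(1+t).
\end{equation}
We have $G_\eps\ge0$, and $G_\eps(s)\ge c\eps s^{-2}$ for small $s$. Thus \eqref{ent} and the $C^{1/2}$ bound keep $u$ away from zero on bounded time intervals, and Schauder estimates show that $u$ is global. Now let $\eps\to0$ and apply Lemma \ref{LC} with $\gamma=0$, using \eqref{ent}.
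\end{proof}

\section{Strong energy solutions}

\begin{Def}
A \emph{strong solution} is a weak solution which satisfies \eqref{GE} for some $C_0$, and for which $u(\cdot,t)\in C^1(\T)$ for almost every $t>0$. A \emph{strong energy solution} is a strong solution which satisfies \eqref{LE}.
\end{Def}

We use \eqref{LE} only when $m>0$. In that case we can fix an exponent $k\ge n-m$ such that
\begin{equation}\label{k}
\tfrac23n\le k<\min\{n,2\},\qquad k>1\ \text{ if }\ n>1 .
\end{equation}
For each $U>0$, after increasing $K$,
\begin{equation}\label{gk}
-K\le g(s)\le Ks^{-k},\qquad 0<s\le U.
\end{equation}
As $k\ne1$, we have $|W'(s)|\le C(1+s^{1-k})$ on $(0,U]$, and so $s^nW'(s)^2\to0$ as $s\to0$. Together with Lemma \ref{LH}, this shows that the integrals in \eqref{LE} converge absolutely for every strong solution.

\begin{Theorem}\label{T1}
Let $0<n<3$ and $m>n-2$, let $g$ satisfy \eqref{G}, and let $0\le u_0\in H^1(\Omega)$. Then \eqref{eq} has a global strong solution $u$ with the following properties.

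\smallskip\noindent$i)$ Let $1<\kappa<2$, $\kappa\ge n-m$, $N=\max\{n,1\}$ and $\beta=\min\{2/\kappa,\,5/(N+2)\}>1$. Then $u^{1/\beta}(\cdot,t)$ is Lipschitz continuous for almost every $t>0$.

\smallskip\noindent$ii)$ If $m>0$, then $u$ is a strong energy solution.
\end{Theorem}

\begin{proof}
By Lemmas \ref{LA} and \ref{LC}, a sequence $u_\delta$ with $\delta\to0$ converges to a weak solution $u$ which satisfies \eqref{GE}. The $u_\delta$ are bounded by a common constant $U$, and $g_\delta(s)\le Cs^{-\kappa}$ on $(0,U]$ uniformly in $\delta$. Let $\mathcal D_\delta(t)=\int u_\delta^nq_\delta^2$. For almost every $t$, each $u_\delta(\cdot,t)$ in the sequence lies in $H^2\subset C^1$, and $\liminf\mathcal D_\delta(t)<\infty$ by Fatou's lemma.

For such $t$, apply the pointwise part of Lemma \ref{LB}, with $\zeta=1$ on a full period. Since $N\ge n$,
$$u_{\delta x}^2\le Cu_\delta^{2-\kappa}+C(1+\mathcal D_\delta(t))^{2/5}u_\delta^{2(3-N)/5}.$$
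Passing to the limit on $\{u(\cdot,t)>0\}$ gives $|u_x|\le C(t)u^{1-1/\beta}$ there. Hence $u^{1/\beta}(\cdot,t)$ is Lipschitz. As $\beta>1$, the derivative $u_x$ exists and vanishes at each zero of $u(\cdot,t)$, and is continuous there. So $u$ is a strong solution and $i)$ holds.

If $m>0$, then $g_\delta(s)\le Cs^{-k}$ on $(0,U]$ uniformly in $\delta$. Lemma \ref{LH} gives
$$\int_0^T\!\!\int u_\delta^ku_{\delta xx}^2\le C\int_0^T(1+\mathcal D_\delta^{2/3})\,dt\le C(T+T^{1/3}),$$
which is \eqref{tight} with $\gamma=k<n$. Moreover $W_\delta\to W$ locally uniformly, and $|W_\delta'(s)|\le C(1+s^{1-k})$ on $(0,U]$. Part $ii)$ now follows from Lemma \ref{LC}.
\end{proof}

\begin{Remark}
Let $g(s)=s^{-\kappa}$ with $1<\kappa<2$, and $B=1/((2-\kappa)(\kappa-1))$. For large $\lambda>0$, the equation $v_x^2=2Bv^{2-\kappa}-\lambda v$ defines a small compactly supported droplet with $q=0$. It is a stationary strong solution, and it vanishes exactly like the power $2/\kappa$ of the distance to its edge. So the exponent $2/(n-m)$ in part $i)$ cannot be improved in the class of strong solutions.
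\end{Remark}

Uniqueness is not known for \eqref{eq}. We therefore check that our propagation results also apply to the solutions of \cite{NCS}.

\begin{Proposition}\label{P}
Let $g$ be given by \eqref{power}, with $0<n<3$ and $m>\max\{0,n-3/2\}$. Then the solutions constructed in \cite[Theorems 1 and 3]{NCS} are strong energy solutions.
\end{Proposition}

\begin{proof}
These solutions are $C^1$ for almost every $t$. They are limits of positive classical solutions $u_\eps$ with mobility $f_\eps$ and the unmodified coefficient $g$. The $u_\eps$ satisfy \eqref{GE} uniformly, and their data converge to $u_0$ in $H^1$ \cite[\S2]{NCS}. The entropy estimate of \cite[\S3]{NCS}, with $\zeta\equiv1$, bounds $\int_0^T\!\int u_\eps^{\alpha+n-1}u_{\eps xx}^2$ uniformly in $\eps$ whenever
$$\max\{\tfrac12-n,\,-1,\,n-2m-1\}<\alpha<2-n,\qquad\alpha\ne0.$$
Our hypotheses allow such an $\alpha$ with $\alpha<1$. Then \eqref{tight} holds with $\gamma=\alpha+n-1<n$, and Lemma \ref{LC} applies.
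\end{proof}

\section{Finite speed of propagation ($1<n<3$)}

\begin{Theorem}\label{T2}
Let $1<n<3$ and $m>\max\{0,n-2\}$, and let $g$ satisfy \eqref{G}. Then every strong energy solution satisfies \eqref{FSP}, with $C$ depending only on $n$, $m$, $g$, $a$ and the constant $C_0$ in \eqref{GE}.
\end{Theorem}

\begin{proof}
Fix $k\ge n-m$ as in \eqref{k}. Steps 1 and 2 do not use the assumption $n>1$, and will be used again in \S5. We write $I_r=(-r,r)$.

\smallskip\noindent\emph{Step 1. Rescaling.} Let $x_0\in\overline\Omega$ and $R=\dist(x_0,\supp u_0)\in(0,2a]$. Set
$$\tilde u(x,t)=R^{-1/2}u(x_0+Rx,R^{4-n/2}t),\qquad\tilde g(s)=R^2g(R^{1/2}s).$$
Then $\tilde u$ solves \eqref{eq} with coefficient $\tilde g$, and $\tilde u(\cdot,0)=0$ on $I_1$. It satisfies \eqref{mass}, and \eqref{LE} with any potential of $\tilde g$. Both $\int u_x^2$ and $\iint u^nq^2$ are unchanged. It suffices to find $\tau>0$, independent of $x_0$, such that $\tilde u(0,t)=0$ for $t\le\tau$. Indeed, $u(x_0,t)$ then vanishes for $t\le\tau R^{4-n/2}$, which is \eqref{FSP}.

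We drop the tildes. From now on, all constants are independent of $x_0$ and $\tau$. Let $H(t)$ be the maximum of $u$ over $\overline{I_1}\times[0,t]$. Take $\psi\ge0$ in \eqref{mass} with support in $I_1$ and $\int\psi=1$. Since the oscillation of $u(\cdot,t)$ on $I_1$ is at most $\sqrt{2C_0}$,
$$H(t)\le\sqrt{2C_0}+C\,t^{1/2}H(t)^{n/2}.$$
As $H$ is continuous and $H(0)=0$, there is $\tau_1\in(0,1]$ such that
$$u\le U:=1+\sqrt{2C_0}\qquad\text{on }I_1\times[0,\tau_1].$$
Because $R\le2a$ and $k<2$, the rescaled coefficient satisfies \eqref{gk} with $K$ independent of $R$.

\smallskip\noindent\emph{Step 2. The energy flux.} Let $\tau\le\tau_1$. For $\frac12\le r\le1$ put
$$h(r)=\sup_{I_r\times[0,\tau]}u,\qquad D(r)=\int_0^\tau\!\!\int_{I_r}u^nq^2,\qquad\Gamma(r)=\sup_{t\le\tau}\int_{I_r}(u^2+u_x^2)+D(r).$$
Let $\frac12\le r-2L<r\le1$. Choose $0\le\varphi\le1$, the fourth power of a standard cutoff function, with $\varphi=1$ on $I_{r-2L}$, $\supp\varphi\subset I_{r-L}$ and $|\varphi_x|+|\varphi_{xx}|\le CL^{-2}\varphi^{1/2}$. The initial term in \eqref{LE} vanishes. By Young's inequality, for $t\le\tau$,
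$$\int\varphi\,e(u(\cdot,t))+\frac12\int_0^t\!\!\int\varphi u^nq^2\le CL^{-4}\int_0^\tau\!\!\int_{I_{r-L}}u^n\bigl(W'(u)^2+u_{xx}^2+u_x^2\bigr).$$
Since $u$ is a strong solution, Lemma \ref{LH} applies to $u(\cdot,t)$ on $I_r$ for almost every $t$. Integrating in time and using H\"older's inequality, we find
$$\int_0^\tau\!\!\int_{I_{r-L}}u^k(u_{xx}^2+u_x^2)\le CL^{-4}\tau^{1/3}\Gamma(r).$$
As $u^n\le h(r)^{n-k}u^k$ on $I_r$, it follows that for $t\le\tau$ and any potential $W$,
\begin{multline}\label{basic}
\int\varphi\,e(u(\cdot,t))+\frac12\int_0^t\!\!\int\varphi u^nq^2\\
\le CL^{-4}\int_0^\tau\!\!\int_{I_r}u^nW'(u)^2+CL^{-8}\tau^{1/3}h(r)^{n-k}\Gamma(r).
\end{multline}

\smallskip\noindent\emph{Step 3. Iteration.} Now let $n>1$, so that $1<k<2$. Choose the potential with
$$W'(s)=1+3KU+\int_s^Ug .$$
By \eqref{gk}, $1+2KU\le W'(s)\le Cs^{1-k}$ on $(0,U]$. For $0<s'\le s\le U$ we have $W'(s')\ge W'(s)-KU\ge\frac12W'(s)$. Hence, on $(0,U]$,
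\begin{equation}\label{W}
\tfrac12s\le\tfrac12sW'(s)\le W(s)\le C,\qquad s^nW'(s)^2\le Cs^{n-k}W(s).
\end{equation}
Define
$$F(r)=\sup_{t\le\tau}\int_{I_r}e(u)+D(r).$$
By \eqref{W}, $F(1)\le C$ and $\Gamma\le CF$. The Sobolev inequality then gives $h\le CF^{1/2}$. Since $e(u)\ge0$, \eqref{basic} and \eqref{W} yield
$$F(r-2L)\le CL^{-8}\tau^{1/3}h(r)^{n-k}F(r)\le CL^{-8}\tau^{1/3}F(r)^{1+(n-k)/2}.$$
As $k<n$, Lemma \ref{LS} shows that $F(1/2)=0$ if $\tau$ is small enough, independently of $x_0$. Thus $u=0$ on $I_{1/2}\times[0,\tau]$.
\end{proof}

\section{Finite speed of propagation ($0<n\le1$)}

For $n\le1$, adding a linear term to make $W$ positive no longer gives a superlinear inequality. We allow $W$ to be negative, and control it by the local mass.

\begin{Theorem}\label{T3}
Let $0<n\le1$ and $m>n(1-n)/(3-n)$, and let $g$ satisfy \eqref{G}. Then the conclusion of Theorem \ref{T2} holds.
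\end{Theorem}

\begin{proof}
The hypothesis says that $n-m<2n/(3-n)$. So we may choose $k$ with
$$\max\{n-m,\tfrac23n\}\le k<\frac{2n}{3-n}\le n\le1 .$$
Then \eqref{k} holds, and we can use Steps 1 and 2 of \S4. Choose the potential with $W'(0)=0$. On $(0,U]$ it satisfies $|W'(s)|\le Cs^{1-k}$ and $|W(s)|\le Cs^{2-k}$. Put $p_1=1+k/2$, $p_2=2-k/2$, and
$$\mu(r)=\sup_{t\le\tau}\int_{I_r}u,\qquad E(r)=\sup_{t\le\tau}\int_{I_r}u_x^2+D(r),\qquad F=\mu^{1/p_1}+E^{1/p_2}.$$
Note that $F\le C$, $1<p_1,p_2<2$ and $p_1+p_2=3$. By \eqref{GN} on $I_r$,
\begin{equation}\label{hF}
h\le C(\mu E)^{1/3}+C\mu\le CF,\qquad\Gamma\le E+h\mu\le CF^{p_2}.
\end{equation}

Let $\frac12\le r-2L<r\le1$. Apply \eqref{mass} with a cutoff function which equals $1$ on $I_{r-L}$ and is supported in $I_r$. Since $n\le1$, we have $\int_{I_r}u^n\le2\mu(r)^n$. Therefore
\begin{equation}\label{mu}
\mu(r-L)\le CL^{-1}D(r)^{1/2}\bigl(\tau\mu(r)^n\bigr)^{1/2}\le CL^{-1}\tau^{1/2}F(r)^{p_1+\theta},
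\end{equation}
where
$$\theta=\frac{p_2+np_1}2-p_1=\frac{2n-k(3-n)}4>0.$$

We next estimate the terms in \eqref{basic} which contain $W$. Recall that $\supp\varphi\subset I_{r-L}$, and note that $1-k+p_1=p_2$. By \eqref{hF} and \eqref{mu}, for $t\le\tau$,
\begin{align*}
\int\varphi|W(u)|&\le Ch(r)^{1-k}\mu(r-L)\le CL^{-1}\tau^{1/2}F(r)^{p_2+\theta},\\
\int_{I_r}u^nW'(u)^2&\le Ch(r)^{n+1-2k}\mu(r)\le CF(r)^{p_2+n-k}.
\end{align*}
The last term in \eqref{basic} is at most $CL^{-8}\tau^{1/3}F(r)^{p_2+n-k}$, by \eqref{hF}. Since $n-k-\theta=(2n-k(1+n))/4>0$ and $F\le C$, we obtain
$$E(r-2L)\le CL^{-8}\tau^{1/3}F(r)^{p_2+\theta}.$$
Raising \eqref{mu} to the power $1/p_1$ and the last inequality to the power $1/p_2$, and adding, gives
$$F(r-2L)\le CL^{-8}\tau^{1/6}F(r)^{1+\theta/2}.$$
By Lemma \ref{LS}, $F(1/2)=0$ for some $\tau>0$ independent of $x_0$. Hence $u=0$ on $I_{1/2}\times[0,\tau]$, and \eqref{FSP} follows by Step 1.
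\end{proof}

\section{Appendix A}

The first lemma is a standard form of Stampacchia's iteration.

\begin{Lemma}\label{LS}
Let $F\ge0$ be nondecreasing on $[\frac12,1]$, with $F(1)\le F_0$. Suppose that
$$F(r-2L)\le\lambda L^{-8}F(r)^{1+\sigma}\qquad\text{whenever }\tfrac12\le r-2L<r\le1,$$
where $\sigma>0$ and $\lambda F_0^\sigma\le2^{-24-8/\sigma}$. Then $F(1/2)=0$.
\end{Lemma}

\begin{proof}
Take $r_j=\frac12+2^{-j-1}$ and $L=2^{-j-3}$. By induction, $F(r_j)\le2^{-8j/\sigma}F_0$.
\end{proof}

In the next two lemmas, $I$ is a bounded open interval, $v\in C^1(I)$ is nonnegative and of class $C^3$ on $\{v>0\}$, and $q=v_{xxx}+g(v)v_x$ with $g$ continuous on $(0,\infty)$. When $g=0$ and $K=0$, the integral bound in Lemma \ref{LB} is one of the inequalities of Bernis \cite{B3}, in the localized form of \cite{GS}.

\begin{Lemma}[A Bernis inequality with a potential]\label{LB}
Let $\frac12<N<3$, $1<\kappa<2$ and $K\ge0$, and suppose that $g(v)\le Kv^{-\kappa}$ on $\{v>0\}$. Put
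$$Z=\tfrac12v_x^2-Bv^{2-\kappa},\qquad B=\frac K{(2-\kappa)(\kappa-1)}.$$
There is a constant $C$, depending only on $N$, such that for all $0\le\zeta\in C^1_c(I)$,
\begin{multline*}
\int_{\{Z>0\}}\zeta^6v^{N-4}Z^3\,dx+\sup_{\{Z>0\}}\zeta^6v^{N-3}Z^{5/2}\\
\le C\int_{\{v>0\}}\bigl(\zeta^6v^Nq^2+\zeta_x^6v^{N+2}\bigr)\,dx .
\end{multline*}
\end{Lemma}

\begin{proof}
Fix $\eps>0$, put $z=Z-\eps$, and let $(x_1,x_2)$ be a component of $\{z>0,\ \zeta>0\}$. On $[x_1,x_2]$ we have $v_x\ne0$. Every zero of the nonnegative $C^1$ function $v$ is a critical point, so $v>0$ there as well. We may thus use $s=v(x)$ as the independent variable, ranging over a compact interval in $(0,\infty)$. Primes denote $d/ds$, and $ds=|v_x|\,dx$ as measures. We have $z'=v_{xx}-B(2-\kappa)s^{1-\kappa}$, and hence
\begin{equation}\label{zpp}
z''=\frac{v_{xxx}}{v_x}+Ks^{-\kappa}\ge\frac q{v_x}.
\end{equation}

Let $\chi=\zeta^3$, $y=z^{5/4}$ and $Y=\chi y$. Then $Y$ is $C^1$ and vanishes at both endpoints. Put
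\begin{gather*}
X_0=\int s^{N-4}Y^2ds,\qquad X_1=\int s^{N-2}Y'^2ds,\qquad X_*=\int s^{N-2}\chi'^2y^2ds,\\
\Lambda=\int_{x_1}^{x_2}\bigl(\zeta^6v^Nq^2+\zeta_x^6v^{N+2}\bigr)\,dx .
\end{gather*}
All four are finite. Multiply \eqref{zpp} by $-\chi^2s^{N-2}z^{3/2}$ and integrate by parts. Using the Cauchy--Schwarz inequality and $z^{1/2}\le|v_x|$, we get
\begin{multline}\label{form}
\frac{24}{25}\int s^{N-2}(\chi y')^2ds+\frac45\int\bigl(2s^{N-2}\chi'y+(N-2)s^{N-3}Y\bigr)\chi y'\,ds\\
\le X_0^{1/2}\Bigl(\int\chi^2s^Nz^{1/2}\frac{q^2}{v_x^2}\,ds\Bigr)^{1/2}\le X_0^{1/2}\Lambda^{1/2}.
\end{multline}

Substitute $\chi y'=Y'-\chi'y$ on the left. Since $\int s^{N-3}YY'ds=\frac12(3-N)X_0$, the terms without $\chi'$ add up to
$$Q=\tfrac{24}{25}X_1+\tfrac25(N-2)(3-N)X_0 .$$
The same identity gives Hardy's inequality, $X_0\le4X_1/(3-N)^2$. Thus $Q\ge\frac{24}{25}X_1$ if $N\ge2$, while if $N<2$,
$$Q\ge\Bigl(\frac{24}{25}-\frac{8(2-N)}{5(3-N)}\Bigr)X_1=\frac{8(2N-1)}{25(3-N)}X_1 .$$
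In either case $Q\ge c(X_0+X_1)$ with $c=c(N)>0$.

The terms containing $\chi'$ are bounded by $C(X_0+X_1+X_*)^{1/2}X_*^{1/2}$. Since $\chi'=3\zeta^2\zeta_x/v_x$ and $z^{5/2}\le|v_x|^5$, H\"older's inequality gives
$$X_*\le9X_0^{2/3}\Bigl(\int s^{N+2}\zeta_x^6v_x^{-6}z^{5/2}ds\Bigr)^{1/3}\le9X_0^{2/3}\Lambda^{1/3}.$$
From \eqref{form} and Young's inequality we conclude that $X_0+X_1\le C\Lambda$. Finally,
$$\int_{x_1}^{x_2}\zeta^6v^{N-4}z^3dx\le X_0,\qquad\sup s^{N-3}Y^2\le2(X_0X_1)^{1/2},$$
where the second bound follows from $(s^{N-3}Y^2)'\le2s^{N-3}YY'$. Sum over the components and let $\eps\downarrow0$.
\end{proof}

\begin{Lemma}\label{LH}
Let $0<n<3$ and let $k$ satisfy \eqref{k}. Suppose that $v\le U$, and that $g(v)\le Kv^{-k}$ on $\{v>0\}$. Let $0<L\le1$ and $I'=\{x\in I:\dist(x,\partial I)>L\}$, and set
$$\mathcal E=\int_I(v^2+v_x^2),\qquad\mathcal D=\int_{I\cap\{v>0\}}v^nq^2 .$$
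Then, with $C$ depending only on $n$, $k$, $K$ and $U$,
$$\int_{I'\cap\{v>0\}}v^kv_{xx}^2\le C\bigl(L^{-4}\mathcal E+\mathcal D^{2/3}\mathcal E^{1/3}\bigr).$$
\end{Lemma}

\begin{proof}
We may assume that $\mathcal E$ and $\mathcal D$ are finite. Choose $\xi,\zeta\in C_c^\infty(I)$ with values in $[0,1]$ such that $\xi=1$ on $I'$, $\zeta=1$ on $\supp\xi$, and their $j$th derivatives are bounded by $CL^{-j}$ for $j=1,2$. Put $\phi=\xi^2$, $V=v^kv_x^2$ and $S=v^{k-1}v_x^3$. On $\{v>0\}$, direct differentiation gives
$$\phi v^kv_{xx}^2=-\phi v^kv_xv_{xxx}+\tfrac{k(k-1)}3\phi v^{k-2}v_x^4-\tfrac53\phi_xv^kv_xv_{xx}-\tfrac13\phi_{xx}V+\Phi_x,$$
where
$$\Phi=\tfrac12(\phi V)_x-\tfrac{5k}6\phi S-\tfrac16\phi_xV .$$
We have $-v^kv_xv_{xxx}\le v^k|v_xq|+Kv_x^2$. Applying Young's inequality to the term containing $\phi_x$, we obtain
\begin{equation}\label{pt}
\tfrac12\phi v^kv_{xx}^2\le v^k|v_xq|+CL^{-2}v_x^2+\tfrac{k(k-1)_+}3\phi v^{k-2}v_x^4+\Phi_x .
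\end{equation}

Let $(x_1,x_2)$ be a component of $\{v>0,\ \xi>0\}$. The functions $\phi V$, $\phi_xV$ and $\phi S$ tend to zero at both endpoints. This is clear except for $\phi S$ at a zero of $v$ when $k<1$. In that case $n\le1$, and Lemma \ref{LB} with $N=1$, $\kappa=6/5$ shows that $|v_x|/v^{2/5}$ is bounded on $\supp\xi\cap\{v>0\}$. Thus $S=O(v^{k+1/5})$.

Since $\phi V\ge0$ tends to zero at the endpoints, there are sequences $y_j\downarrow x_1$ and $z_j\uparrow x_2$ with $(\phi V)_x(y_j)\ge0\ge(\phi V)_x(z_j)$. Hence $\limsup_j(\Phi(z_j)-\Phi(y_j))\le0$. Integrating \eqref{pt} over $(y_j,z_j)$, letting $j\to\infty$ and summing over the components, we may therefore discard $\Phi_x$.

As $2k\ge n$, the first two terms on the right of \eqref{pt} contribute at most
$$C\mathcal D^{1/2}\mathcal E^{1/2}+CL^{-2}\mathcal E\le C\bigl(L^{-2}\mathcal E+\mathcal D^{2/3}\mathcal E^{1/3}\bigr).$$
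This completes the proof if $k<1$.

If $k>1$, apply Lemma \ref{LB} with $\kappa=k$ and $N=3k/2$. By \eqref{k}, $\frac32<N<3$ and $N\ge n$. At each point either $v_x^2\le4Bv^{2-k}$ or $Z\ge v_x^2/4$, so
$$v^{k-2}v_x^4\le4Bv_x^2+16v^{k-2}Z_+^2 .$$
By H\"older's inequality and Lemma \ref{LB}, integrating over $\{v>0\}$,
$$\int\phi v^{k-2}Z_+^2\le\Bigl(\int\zeta^6v^{N-4}Z_+^3\Bigr)^{2/3}\Bigl(\int_Iv^2\Bigr)^{1/3}\le C\bigl(\mathcal D+L^{-6}\mathcal E\bigr)^{2/3}\mathcal E^{1/3}.$$
This bounds the remaining term in \eqref{pt}.
\end{proof}

\end{document}
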